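\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathbb S^2}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\mathbf o}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\mm}{\mathbf m}
\newcommand{\ve}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\oS}{\overline{\mathcal S}}

\begin{document}

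\title[Uniqueness and stability of vortex pairs on a sphere]{Uniqueness and stability without symmetry for concentrated vortex pairs on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li and Wang obtained rotating vortex pairs for the Euler equation on the 2-sphere by maximizing the energy-impulse functional in a rearrangement class. They showed that the set of maximizers is stable under perturbations that are odd about the equator. We prove that when the vortex has small area, the maximizer is unique up to rotations around the polar axis, and is orbitally stable under \emph{arbitrary} $L^p$ perturbations on the whole sphere. Moreover, all its superlevel sets are nearly concentric caps. The smallness required depends only on the ratio of the angular speed to the circulation, and not on the profile of the vorticity. This confirms two conjectures of Cao, Li and Wang for concentrated vortices. We also show that uniqueness fails without the smallness assumption.
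\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec1}

\subsection{Background and notations}

Maximizing the kinetic energy among the rearrangements of a given vorticity is a standard way to desingularize an equilibrium of point vortices; see Turkington \cite{T83} and Burton \cite{BMA}. Since only conserved quantities enter, the set of maximizers is stable \cite{BAR}. For vortex pairs in the plane, this program was carried out in \cite{BNL,BJD,W1,W2}. It leaves two questions:
\begin{itemize}
\item[(Q1)] Is the maximizer unique up to symmetries, so that an individual solution is stable?
\item[(Q2)] The pair is constructed, and perturbed, among odd vorticities. Does it remain stable when this symmetry is broken?
\end{itemize}

For planar pairs, (Q1) has been answered for particular profiles. These include concentrated patches \cite{CQZZ} and, in two limiting regimes, the maximizers of the energy penalized by the enstrophy \cite{AJQZ}. In both works stability is proved in the odd class. For a general rearrangement class the vorticity is an unknown, possibly discontinuous and unbounded function of the stream function, so there is no explicit equation to linearize. A different line of work \cite{CJY,CW} shows that nearly radial vortices stay close to certain point vortex configurations for all time. There the error contains a term depending on the size of the vortices, which does not vanish with the perturbation.

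On the sphere, concentrated solutions were constructed by Cao, Li and Wang \cite{CLW} through rearrangements, and by Sakajo and Zou \cite{SZ1,SZ2}, who regularize more general configurations of point vortices. The paper \cite{CLW} is our starting point. We answer (Q1) and (Q2) for its concentrated vortex pairs, for every $L^p$ profile. We are not aware of an earlier answer to either question on the sphere.

The following notations are used throughout.
\begin{itemize}
\item $\Sp\subset\mathbb R^3$ is the unit sphere, $\be_3=(0,0,1)$, and $\Sp_+=\{\bx\in\Sp\mid x_3>0\}$. The area of $A$ is $|A|$, and $\chi_A$ is its characteristic function. The area element is omitted from integrals.
\item $B_r(\bx)=\{\by\in\Sp\mid|\bx-\by|<r\}$ is the cap of \emph{chordal} radius $r$. Its area is $\pi r^2$.
\item $\bx'=(x_1,x_2,-x_3)$ and $\check f(\bx)=f(\bx')$. The rotation by the angle $\alpha$ around the polar axis is $\mathsf R_\alpha$. Functions on $\Sp_+$ are extended by zero.
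\item With $G(\bx,\by)=-\frac1{2\pi}\ln|\bx-\by|$, we set
\[
\cG f=\int_{\Sp}G(\cdot,\by)f(\by),\qquad\langle f,g\rangle=\int_{\Sp}f\,\cG g,\qquad\mm(f)=\int_{\Sp}\bx f.
\]
If $\int f=0$, then $-\Delta\cG f=f$ and $\langle f,f\rangle=\|\nabla\cG f\|_{L^2}^2$.
\item The symmetric decreasing rearrangement of $f\ge0$ about $\bq$ is the function $f^*_{\bq}$ whose superlevel sets are caps centered at $\bq$ with the same areas as those of $f$.
\end{itemize}

\subsection{Euler equation on a sphere}

In vorticity form, the incompressible Euler equation on $\Sp$ reads
\begin{equation}\label{euler}
\partial_t\omega+J\nabla\cG\omega\cdot\nabla\omega=0,\qquad\int_{\Sp}\omega=0,
\end{equation}
where $J\bp=\bp\times\bx$ for $\bp$ tangent at $\bx$. Sufficiently smooth solutions conserve
\begin{equation}\label{cons}
\tfrac12\langle\omega,\omega\rangle,\qquad\text{the vector }\mm(\omega),\qquad\text{the distribution function of }\omega;
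\end{equation}
see \cite{CG}. An odd vorticity has the form $\bar v:=v-\check v$ with $v$ defined on $\Sp_+$. The energy and the impulse of $v$ are
\[
E(v)=\frac1{4\pi}\int_{\Sp_+}\int_{\Sp_+}\ln\frac{|\bx'-\by|}{|\bx-\by|}v(\bx)v(\by)=\frac14\langle\bar v,\bar v\rangle,\qquad I(v)=\int_{\Sp_+}x_3v,
\]
and $\mm(\bar v)=2I(v)\be_3$.

\subsection{Point vortices on a sphere}

Two point vortices of strengths $\pm\kappa$ at $\bx$ and $\bx'$ rotate around the polar axis with angular speed $\lambda$, where $4\pi\lambda x_3=\kappa$; see \cite{Bo77,CLW}. Take $\kappa=1$ and let $d$ be the distance between the vortices. Their interaction energy minus $\lambda|\mm|$ is
\begin{equation}\label{W}
W(d)=\frac1{2\pi}\ln d-\lambda d,\qquad0<d\le2,
\end{equation}
which has the unique maximum point $d_*=\min\{2,1/(2\pi\lambda)\}$. Thus the rotating pair maximizes a conserved quantity among \emph{all} positions of the two vortices, symmetric or not. We shall prove the same for concentrated vorticity.

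\subsection{Main results}

Let $1<p<\infty$ and $\kappa,\lambda>0$. We assume only that
\begin{itemize}
\item[(H)] $\varrho\in L^p(\Sp_+)$, $\quad\varrho\ge0$, $\quad\int\varrho=\kappa$, $\quad|\{\varrho>0\}|=\pi\ve^2$.
\end{itemize}
Let $\mathcal R$ be the set of rearrangements of $\varrho$ on $\Sp_+$, and let $\mathcal M$ be the set of maximizers of
\[
\sup_{v\in\mathcal R}\mathcal E(v),\qquad\mathcal E:=E-\lambda I.\tag{$V$}
\]
It is proved in \cite[Theorems 1.1 and 1.3]{CLW} that $\mathcal M\ne\varnothing$, that $\bar v\circ\mathsf R_{-\lambda t}$ is a weak solution for $v\in\mathcal M$ and $p\ge4/3$, and that the set $\mathcal M$ is stable under odd perturbations. Under the additional bound
\begin{equation}\label{H3}
\ve^{2-2/p}\|\varrho\|_{L^p}\le K,
\end{equation}
\cite[Theorem 1.7]{CLW} shows that the support of a maximizer has diameter $O(\ve)$ and approaches the height $\min\{1,\kappa/(4\pi\lambda)\}$. It is conjectured there that the maximizer is unique up to rotations, at least for special classes, and that it is asymptotically radial.

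Our first result settles uniqueness for all concentrated classes.

\begin{theorem}[Uniqueness]\label{thmu}
There exists $\ve_0>0$, depending only on $\lambda/\kappa$, such that for every $\varrho$ satisfying {\rm(H)} with $\ve\le\ve_0$,
\[
\mathcal M=\{v\circ\mathsf R_\alpha\mid\alpha\in\mathbb R\}\quad\text{for some }v\in\mathcal R.
\]
If $4\pi\lambda\le\kappa$, then $v=\varrho^*_{\be_3}$. If $4\pi\lambda>\kappa$, then $v$ is not zonal.
\end{theorem}

Our second result removes the symmetry assumption on the perturbations.

\begin{theorem}[Stability]\label{thms}
In the setting of Theorem \ref{thmu}, let $v\in\mathcal M$. For any $\epsilon>0$ there exists $\delta>0$ such that every sufficiently smooth solution $\omega$ of \eqref{euler} on the whole sphere satisfies
\[
\|\omega(0)-\bar v\|_{L^p(\Sp)}<\delta\quad\Longrightarrow\quad\min_{\alpha\in\mathbb R}\|\omega(t)-\bar v\circ\mathsf R_\alpha\|_{L^p(\Sp)}<\epsilon\quad\forall\,t\in\mathbb R.
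\]
\end{theorem}

\begin{remark}
No symmetry, sign or support condition is imposed on $\omega$. The proof applies to any map $\omega:\mathbb R\to L^p(\Sp)$ that conserves the quantities \eqref{cons}.
\end{remark}

Our third result identifies the limiting profile, with a rate and without \eqref{H3}.

\begin{theorem}[Limiting behavior]\label{thml}
In the setting of Theorem \ref{thmu}, let $v\in\mathcal M$. There are a point $\bo\in\Sp_+$ and a constant $C$, the latter depending only on $\lambda/\kappa$, such that:
\begin{itemize}
\item[(i)] If $t\ge0$ and $|\{v>t\}|=\pi r^2>0$, then $\{v>t\}$ coincides up to a null set with a Lipschitz domain $O$ satisfying
$B_{(1-C\ve^2)r}(\bo)\subset O\subset B_{(1+C\ve^2)r}(\bo)$.
\item[(ii)] $\|v-\varrho^*_{\bo}\|_{L^q}\le C\ve^{2/q}\|\varrho\|_{L^q}$ for $1\le q\le p$.
\item[(iii)] $|o_3-\min\{1,\kappa/(4\pi\lambda)\}|\le C\ve^2$.
\end{itemize}
\end{theorem}

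Finally, the uniqueness conjecture is false if no smallness is assumed, even for patches.

\begin{theorem}[Non-uniqueness]\label{thmn}
Let $\varrho=\frac{\kappa}{\pi\ve^2}\chi_{B_\ve(\be_3)}$ with $\ve$ sufficiently small. There exists $\lambda\in[\frac{\kappa}{200\ve},\frac\kappa\ve]$ for which $(V)$ has two maximizers with different impulses. In particular, they are not related by a rotation around the polar axis.
\end{theorem}

\begin{remark}
As in \cite{CLW}, the speed $\lambda$ is fixed before $\ve$ is taken small. Every $\lambda>0$ is allowed, including the degenerate value $\kappa/(4\pi)$. We do not claim that $\ve_0$ is uniform near that value, and we do not determine its optimal size. Nor do we treat non-symmetric perturbations of vortices that are not concentrated.
\end{remark}

All of Theorems \ref{thmu}, \ref{thms} and \ref{thml} come from one problem: maximize $\frac12\langle\omega,\omega\rangle-\lambda|\mm(\omega)|$ on the whole sphere, with no symmetry constraint. We show that its maximizer is unique up to $\mathbf{SO}(3)$, which forces it to be odd about some great circle.

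The main difficulty is that the profile may have structure at infinitely many scales, so that no compactness argument controls all level sets. We prove by induction on the scale that every level set is nearly a cap. The induction closes because a nearly circular layer passes on to the layers inside it at most $0.92$ times its own distortion. We then join two maximizers by deforming each level set separately. Along this path the interaction of \emph{each pair} of layers is concave up to a small error, with constants independent of their sizes.

Several tools are borrowed. We use polarization in the manner of \cite{BT,BS}. The use of the rearrangement deficit to prove concentration is related to \cite{T83,CJY,CW}. The second variation of the energy at a circular patch goes back to Wan and Pulvirenti \cite{WP}. Delgadino, Yan and Yao \cite{DYY} used an interpolation of layers to prove uniqueness of radial steady states of aggregation-diffusion equations. The passage from compactness to stability is Burton's argument \cite{BAR}, as arranged in \cite{CLW}.

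Section \ref{sec2} collects preliminaries. Section \ref{sec3} introduces the problem on the whole sphere, and Section \ref{sec4} determines the shape of the level sets. Theorems \ref{thmu} and \ref{thml} are proved in Section \ref{sec5}, Theorem \ref{thms} in Section \ref{sec6}, and Theorem \ref{thmn} in Section \ref{sec7}. Section \ref{sec8} treats a rotating sphere.

\section{Preliminaries}\label{sec2}

Dividing $\varrho$ and $\lambda$ by $\kappa$, we assume from now on that $\kappa=1$. We always take $\ve$ small. The letters $C,c$ denote positive constants depending only on $\lambda$, and $o(1)$ tends to $0$ as $\ve\to0$, uniformly in $\varrho$. Define $r(t)\in[0,\ve]$ by $|\{\varrho>t\}|=\pi r(t)^2$.

\subsection{Rearrangements}

Let $\cS$ be the set of rearrangements of $\varrho$ on the whole sphere. Its weak closure in $L^p(\Sp)$ is the convex, weakly compact set
\[
\oS=\Big\{f\ge0\ \Big|\ \int f=1,\quad\int(f-s)^+\le\int(\varrho-s)^+\quad\forall\,s>0\Big\};
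\]
see \cite{Ryff,BMA}. In particular $\|f\|_{L^p}\le\|\varrho\|_{L^p}$ on $\oS$.

\begin{lemma}\label{lemS}
\begin{itemize}
\item[(i)] If $(A_t)_{t>0}$ is a measurable family of sets, not necessarily nested, with $|A_t|=\pi r(t)^2$, then $\int_0^\infty\chi_{A_t}dt\in\oS$.
\item[(ii)] If $f\in\oS$ is replaced on some set by its mean over that set, the result lies in $\oS$.
\item[(iii)] Let $\psi$ be continuous with level sets of measure zero, and let $O_r$ be its open superlevel set of area $\pi r^2$. Then $f_0=\int_0^\infty\chi_{O_{r(t)}}dt\in\cS$ is the only maximizer of $\int\psi f$ over $f\in\oS$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $(\int_0^\infty\chi_{A_t}dt-s)^+\le\int_s^\infty\chi_{A_t}dt$, and (ii) from Jensen's inequality. For (iii), let $f\in\oS$. For every $r>0$,
\[
\int_{O_r}f\le\inf_{s>0}\Big(s|O_r|+\int(\varrho-s)^+\Big)=\int_{O_r}f_0.
\]
By the layer cake formula $f_0$ is a maximizer, and any maximizer $f$ gives equality for all $r$. Then $f_0$ is the conditional expectation of $f$ given $\psi$. Since $\|f\|_{L^p}\le\|f_0\|_{L^p}$, strict convexity gives $f=f_0$.
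\end{proof}

\begin{lemma}[\cite{BT}]\label{lemBT}
If $\Psi:[0,2]\to[0,\infty]$ is nonincreasing and $f\ge0$, then $\iint\Psi(|\bx-\by|)f(\bx)f(\by)$ does not decrease when $f$ is replaced by $f^*_{\bq}$.
\end{lemma}

\begin{lemma}[\cite{BACT}, Lemma 2.3]\label{lemB}
Let $\omega_1,\omega_2\in L^p(\Sp)$. For any rearrangement $\tilde\omega_1$ of $\omega_1$, there is a rearrangement $\tilde\omega_2$ of $\omega_2$ with $\|\tilde\omega_1-\tilde\omega_2\|_{L^p}\le\|\omega_1-\omega_2\|_{L^p}$.
\end{lemma}

\subsection{Round sets and their potentials}

We identify $\mathbb R^2$ with $\mathbb C$, write $e_\theta=e^{i\theta}$, and let $D_s(z)$ be the planar disk. The Lambert map
\[
\Lambda z=\big(z\sqrt{1-|z|^2/4},\ 1-|z|^2/2\big)\in\Sp
\]
preserves area and satisfies $|\Lambda z-\be_3|=|z|$. A \emph{chart centered at} $\bp$ is a map $Q\Lambda$ with $Q\in\mathbf O(3)$ and $Q\be_3=\bp$. Charts are used only for $|z|\le C\ve$, where they distort lengths by a factor $1+O(\ve^2)$. If the centers of two charts are $O(\ve)$ apart, the derivative of the transition map is therefore within $O(\ve^2)$ of a constant orthogonal matrix.

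In any chart the Green function becomes
\[
K(z,w)=-\frac1{2\pi}\ln|z-w|+k(z,w),\qquad k=-\frac1{2\pi}\ln\Big|\int_0^1D\Lambda(w+s(z-w))e\,ds\Big|,
\]
where $e=(z-w)/|z-w|$. As a function of independent variables $(z,w,e)$, the last expression is smooth, is even in $(z,w)$, and vanishes at $z=w=0$. The operator $T=\nabla_z+\nabla_w$ annihilates $e$. Hence
\begin{equation}\label{kest}
|T^jk|+|z-w|\,|\nabla T^jk|\le C\ve^{2-j},\qquad j=0,1,2,\quad|z|,|w|\le C\ve.
\end{equation}

\begin{definition}
A planar set $A$ is \emph{$\eta$-round} with center $a$ and radius $r$ if $|A|=\pi r^2$ and
\[
A=\{a+\rho e_\theta\mid0\le\rho<R(\theta)\},
\]
where $R$ is Lipschitz, $2\pi$-periodic, and $|\partial_\theta R|\le\eta r$.
\end{definition}

For such a set, $|R-r|\le\pi\eta r$. Also $|\partial_\theta R|/R$ is the tangent of the angle between the radius vector and the normal. So for small $\eta$, moving the center by $O(\eta r)$ leaves the set $C\eta$-round. A change of chart as above leaves it $(\eta+C\eta^2+C\ve^2)$-round, with the same center on the sphere.

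The numerical constant in part (ii) of the next lemma is what drives Section \ref{sec4}.

\begin{lemma}\label{lempot}
Let $\eta$ be smaller than an absolute constant, and let $A\subset D_{C\ve}(0)$ be $\eta$-round with center $a$ and radius $r$. Let $|z_0-a|\le3\eta r$ and $0<s\le(1+7\eta)r$, and set
\[
U(z)=\int_AK(z,w)\,dw,\qquad H(z)=2U(z)+\tfrac12|z-z_0|^2-2\nabla U(z_0)\cdot(z-z_0).
\]
Then
\begin{itemize}
\item[(i)] $|\nabla U(z_0)|\le C(\eta+\ve^2)r$, and $|\nabla H|\le C(\eta+\ve^2)s$ in $D_s(z_0)$;
\item[(ii)] $H(y)-H(x)\ge-(0.92\,\eta+C\ve^2)s|x-y|$ for $x\in A\cap D_s(z_0)$ and $y\in D_s(z_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider first $U_k=\int_Ak(\cdot,w)dw$. By \eqref{kest}, $|\nabla U_k|\le C\ve^2r$. Differentiating the identity $\nabla U_k=\int_ATk-\int_{\partial A}k\,n$, where $n$ is the outer normal, gives $|\nabla^2U_k|\le C\ve^2$ in $D_{r/2}(a)$. Hence $|\nabla U_k-\nabla U_k(z_0)|\le C\ve^2s$ in $D_s(z_0)$. This accounts for the terms $C\ve^2$. We may now drop $k$ and, by translation and scaling, take $a=0$ and $r=1$.

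\emph{Step 1: a formula for $\nabla U$.} Write $\zeta=R(\theta)e_\theta$, so that $\bar\zeta=R^2/\zeta$. The Cauchy--Pompeiu formula gives
\[
-2\overline{\nabla U(z)}=\bar z\chi_A(z)-\mathcal C(z),\qquad\mathcal C(z)=\frac1{2\pi i}\oint\frac{R^2\,d\zeta}{\zeta(\zeta-z)}.
\]
Here $\mathcal C(0)=O(\eta)$, because $\oint\zeta^{-2}d\zeta=0$. Let $L(u)=-\ln(1-u)-u$, with the principal branch. Then $\frac{d}{d\zeta}L(z/\zeta)=-z^2/(\zeta^2(\zeta-z))$, so
\[
\mathcal C(z)-\mathcal C(0)=-\frac1{2\pi iz}\oint R^2\,dL(z/\zeta).
\]
Integrate by parts over $\arg z<\theta<\arg z+2\pi$. The increment of $L(z/\zeta)$ is $0$ if $z\in A$, and $2\pi i$ if $z\notin\overline A$. We obtain
\begin{equation}\label{gradU}
2\nabla U(z)=-z+\overline{\mathcal C(0)}+\overline{P(z)}+z\Big(1-\frac{R(\arg z)^2}{|z|^2}\Big)^+,
\end{equation}
where
\[
P(z)=\frac1{\pi iz}\int_0^{2\pi}L(z/\zeta)\,R\,\partial_\theta R\,d\theta.
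\]

\emph{Step 2: $|P(z)|\le0.91\,\eta|z|$ for $|z|\le1+10\eta$.} For $|u|\le2$ we have $|L(u)/u^2|\le C(1+|\ln|\sin\arg u||)$. Thus, as $\eta\to0$, the difference between $z^{-2}L(z/\zeta)R$ and $\hat z^{-2}L(\hat ze^{-i\theta})$ tends to $0$ in $L^1(d\theta)$, uniformly in $z$ and $R$. Here $\hat z=z/\max\{1,|z|\}$. It therefore suffices to show that
\begin{equation}\label{082}
\Big|\frac1\pi\int_0^{2\pi}z^{-2}L(ze^{-i\theta})h(\theta)\,d\theta\Big|^2\le0.82<0.91^2
\end{equation}
for $|z|\le1$ and real $h$ with $|h|\le1$. By the maximum principle we may take $|z|=1$. The left side is then at most $(\frac1\pi\int|F|)^2$, where $F=\operatorname{Re}(e^{i\varphi}L(e^{i\theta}))$ for some $\varphi$. Use the weight $m=\frac54-\cos\theta$, for which $\int m^{-1}=8\pi/3$. Since $L(u)=\sum_{j\ge2}u^j/j$, we have $\int L^2m=0$, and so
\[
\int F^2m=\frac12\int|L|^2m=\pi\Big(\frac54\sum_{j\ge2}\frac1{j^2}-\sum_{j\ge2}\frac1{j(j+1)}\Big)=\pi\Big(\frac{5\pi^2}{24}-\frac74\Big).
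\]
By the Cauchy--Schwarz inequality, $(\frac1\pi\int|F|)^2\le\frac{5\pi^2}9-\frac{14}3=0.816\ldots$, which proves \eqref{082}.

\emph{Step 3: conclusion.} By \eqref{gradU}, $\nabla H(z)$ is the sum of $\overline{P(z)-P(z_0)}$ and the last term of \eqref{gradU}. We claim that $|P(z)-P(z_0)|\le0.915\,\eta s$ in $D_s(z_0)$. If $s\ge\sqrt\eta$, Step 2 gives the bound $0.91\eta(s+6\eta)$. If $s<\sqrt\eta$, note that $P(z)/z$ is holomorphic in $D_{1/2}(0)$, so Cauchy's estimate gives $|P'(z)|\le0.91\eta+C\eta|z|$ in $D_{1/4}(0)$. The claim follows in both cases.

The last term of \eqref{gradU} vanishes in $D_s(z_0)$ unless $s\ge1/2$. It is $O(\eta)$, is supported outside $A$, and points radially outward. This proves (i).

For (ii), move from $x$ to $y$ along the segment at unit speed. The radial velocity is nondecreasing. Suppose it were less than $-3\eta$ at a point outside $A$. Then $|z|\ge1/2$ on the preceding part of the segment, and $|z|-R(\arg z)$ would be decreasing there, contradicting $x\in A$. So the component of the last term in the direction of motion is at least $-C\eta^2$, and (ii) follows.
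\end{proof}

\section{A maximization problem on the whole sphere}\label{sec3}

For $f,g\in\oS$, define
\[
\cF(f,g)=\tfrac12\langle f-g,f-g\rangle-\lambda|\mm(f-g)|.
\]
Since $\cG$ is compact from $L^p$ to $C(\Sp)$, the functional $\cF$ is weakly sequentially continuous. So its set $\mathcal N$ of maximizers on $\oS\times\oS$ is nonempty. This set is invariant under $\mathbf O(3)$ and under the exchange of $f$ and $g$. Note that
\begin{equation}\label{FE}
\cF(v,\check v)=2\mathcal E(v)\quad\forall\,v\in\mathcal R.
\end{equation}
In this section and the next we fix $(f,g)\in\mathcal N$. Every statement about $f$ has a counterpart for $g$.

\subsection{Concentration}

Write $2\pi G=G_1-G_2-\ln(2\ve)$, where
\[
G_1(\bx,\by)=\ln^+\frac{2\ve}{|\bx-\by|},\qquad G_2(\bx,\by)=\ln^+\frac{|\bx-\by|}{2\ve}.
\]
Let $\langle\cdot,\cdot\rangle_1$ and $\langle\cdot,\cdot\rangle_2$ be the bilinear forms with these kernels.

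\begin{lemma}\label{lemconc}
There are $\ba,\bb\in\Sp$ such that
\begin{equation}\label{conc}
\int G_2(\ba,\cdot)f+\int G_2(\bb,\cdot)g\le C,\qquad|\ba-\bb|=d_*+o(1),\qquad|\mm(f-g)|=d_*+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $\varrho^*=\varrho^*_{\be_3}$. By Lemma \ref{lemBT} and weak continuity, $\langle f,f\rangle_1\le\langle\varrho^*,\varrho^*\rangle_1$, while $\langle\varrho^*,\varrho^*\rangle_2=0$. Hence $\langle f,f\rangle\le\langle\varrho^*,\varrho^*\rangle-\frac1{2\pi}\langle f,f\rangle_2$, and likewise for $g$. Comparing $(f,g)$ with two rotated copies of $\varrho^*$ whose centers are at distance $d_*$, we get
\[
\frac{\langle f,f\rangle_2+\langle g,g\rangle_2}{4\pi}+W(d_*)-o(1)\le\frac1{2\pi}\iint\ln|\bx-\by|f(\bx)g(\by)-\lambda|\mm(f-g)|.
\]
The right side is at most $\frac1{2\pi}\ln2$. So $\langle f,f\rangle_2+\langle g,g\rangle_2\le C$, which gives points $\ba,\bb$ satisfying the first estimate in \eqref{conc}. That estimate implies $\int|\bx-\ba|f+\int|\bx-\bb|g=o(1)$. By Jensen's inequality, the right side above is therefore at most $\frac1{2\pi}\ln(|\ba-\bb|+o(1))-\lambda|\ba-\bb|+o(1)$. The other two estimates follow, since $d_*$ is the only maximum point of $W$.
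\end{proof}

\subsection{Stream function and vortex core}

Set
\[
\be=\frac{\mm(f-g)}{|\mm(f-g)|},\qquad\psi=\cG(f-g)-\lambda\,\be\cdot\bx\in W^{2,p}(\Sp)\subset C(\Sp).
\]
For vectors $\mm\ne0$ and $\mathbf h$ we have $|\mm+\mathbf h|\le|\mm|+(2\mm\cdot\mathbf h+|\mathbf h|^2)/(2|\mm|)$. So maximality and Lemma \ref{lemconc} give
\begin{equation}\label{EL}
\int\psi\phi+\frac12\langle\phi,\phi\rangle\le C|\mm(\phi)|^2\qquad\text{whenever }f+\phi\in\oS.
\end{equation}

\begin{lemma}\label{lemEL}
The level sets of $\psi$ have measure zero. If $O_r$ denotes its open superlevel set of area $\pi r^2$, then
\begin{equation}\label{layers}
f=\int_0^\infty\chi_{O_{r(t)}}\,dt\in\cS.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\psi$ is constant on a set $Z$ of positive measure. We may assume $Z\subset B_\delta(\bq)$ with $\delta$ as small as we like. Since $\Delta\psi=0$ a.e.\ on $Z$, we have $f-g=2\lambda\,\be\cdot\bx$ there. So one of $f,g$, say $f$, is not a.e.\ constant on $Z$.

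Let $f+\phi$ be obtained by averaging $f$ over $Z$. Then $\phi\ne0$ and $\int\phi=\int\psi\phi=0$. Test $-\Delta\cG\phi=\phi$ with $\bx-\bq$ times a cutoff function at scale $\delta$. This gives $|\mm(\phi)|^2\le C\delta^2\langle\phi,\phi\rangle$, which contradicts \eqref{EL} for small $\delta$.

Finally, replace $\phi$ by $s\phi$ in \eqref{EL} and let $s\to0^+$. We see that $f$ maximizes $\int\psi f$ over $\oS$, and Lemma \ref{lemS}(iii) applies.
\end{proof}

\subsection{Size of vortex core}

Without \eqref{H3}, a tiny and very intense piece of $f$ could a priori lie far from $\ba$. We exclude this by moving such a piece without lowering its self-energy.

\begin{lemma}\label{lemdiam}
$O_\ve\subset B_{C\ve}(\ba)$.
\end{lemma}

\begin{proof}
Let $n>12$ be a large number, to be fixed independently of $\ve$. The constants below do not depend on $n$, provided $n\ve$ is small. Since $\int_{\mathbb R}\ln^+(2\ve/|\rho|)d\rho=4\ve$, we can choose $\rho\in(n\ve,(n+1)\ve)$ with
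\[
\int\ln^+\frac{2\ve}{|\rho-|\by-\ba||}\,f(\by)\le4.
\]
Put $f_1=f\chi_{B_\rho(\ba)}$, $f_2=f-f_1$ and $\mu=\int f_2$, and suppose that $\mu>0$. By \eqref{conc}, at least half of the mass of $f$ lies in $B_{n\ve/2}(\ba)$ if $n$ is large. Hence
\begin{equation}\label{cross}
\langle f_1,f_2\rangle_1\le4\mu,\qquad\langle f_1,f_2\rangle_2\ge\frac\mu2\ln\frac n4.
\end{equation}

Fix a rotation $Q$ with $|Q\ba-\ba|=2n\ve$. For $\bq\in B_{10\ve}(\ba)$, let
\[
h=(f_2)^*_{\bq},\qquad f_3=(h-f_1)^+,\qquad f_4=\min\{h,f_1\}\circ Q^{-1},\qquad\tilde f=f_1+f_3+f_4.
\]
Then $f_1+f_3=\max\{h,f_1\}$ and $f_4$ have disjoint supports, so $\tilde f\in\cS$.

We now choose $\bq$. The mean of $h$ over $\bq\in B_{10\ve}(\ba)$ is at most $\frac{\mu}{100\pi\ve^2}\chi_{B_{11\ve}(\ba)}$. Since $|\{f>0\}|=\pi\ve^2$, the mean of $\int f_4$ is at most $\mu/100$. Next, the mean of $|G(\cdot,\by)|$ over $B_{11\ve}(\ba)$ or $B_{11\ve}(Q\ba)$ is at most $C$ if $|\by-\bb|\le d_*/4$, and at most $C|\ln\ve|\le CG_2(\bb,\by)$ otherwise. By \eqref{conc}, the mean of $|\cG g|$ over either cap is thus at most $C$. Markov's inequality now provides $\bq$ with
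\[
\int f_4\le\frac\mu{40},\qquad\int(f_3+f_4)|\cG g|\le C\mu.
\]

For any nonnegative kernel, replacing two nonnegative functions by their maximum and minimum does not decrease the sum of their self-energies. With Lemma \ref{lemBT} and \eqref{cross}, this gives
\[
\langle\tilde f,\tilde f\rangle_1\ge\langle f_1,f_1\rangle_1+\langle h,h\rangle_1\ge\langle f,f\rangle_1-8\mu.
\]
For $\bx\in B_{11\ve}(\ba)$ we have $G_2(\bx,\cdot)\le G_2(\ba,\cdot)+\ln7$, and $G_2\le\ln(2n)$ on the support of $\tilde f$. By \eqref{conc} and \eqref{cross},
\[
\langle\tilde f,\tilde f\rangle_2\le\langle f_1,f_1\rangle_2+C\mu+\frac\mu{20}\ln(2n)\le\langle f,f\rangle_2-\mu\Big(\ln\frac n4-\frac{\ln(2n)}{20}-C\Big).
\]
Finally, $\langle\tilde f-f,g\rangle\le C\mu$ because $\cG g\ge-C$, and $|\mm(\tilde f-f)|\le2\mu$. Altogether,
\[
4\pi\big(\cF(\tilde f,g)-\cF(f,g)\big)\ge\mu\Big(\frac{19}{20}\ln n-C\Big)>0
\]
for large $n$, a contradiction. So $\mu=0$. Since $O_\ve$ is open and $f>0$ a.e.\ on it, the lemma follows.
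\end{proof}

\section{Shape of the level sets}\label{sec4}

Let $\bo$ be a maximum point of $\psi$. It belongs to every $O_r$, $r>0$. Our goal is the following.

\begin{proposition}\label{propround}
There is a constant $C_*$ such that, with $\eta=C_*\ve^2$, the following holds in a chart centered at $\bo$. For every $0<r\le\ve$, the set $O_r$ is $\eta$-round with a center $a_r$ satisfying $|a_r|\le3\eta r$.
\end{proposition}

\subsection{Polarization}

The next lemma says that if the outer layers produce a nearly radial field, then the full stream function is nearly radial inside them.

\begin{lemma}\label{lempol}
Let $0<r\le\ve$ and $t\ge0$ be such that $w=(f-t)^+$ vanishes a.e.\ outside $O_r$. Let $\overline{O_r}\subset B_s(\bo)$ with $s\le C\ve$. Suppose that $\psi_0=\psi-\cG w$ satisfies
\begin{equation}\label{outer}
2\big(\psi_0(\by)-\psi_0(\bx)\big)\ge(t\bo+\xi)\cdot(\by-\bx)-(\vartheta t+C)s|\bx-\by|\qquad\forall\,\bx\in O_r,\ \by\in B_s(\bo),
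\end{equation}
for some vector $\xi\perp\bo$ and some $\vartheta\in[0,1]$. Then there are $\bc\in\Sp$ and a constant $C_1$ such that, with $\delta=(\vartheta+C_1\ve^2)s$,
\begin{equation}\label{mono}
\bx\in O_r,\quad\by\in\Sp\setminus\{\bx\},\quad\bc\cdot(\by-\bx)\ge\delta|\bx-\by|\quad\Longrightarrow\quad\psi(\by)>\psi(\bx).
\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=t\bo+\xi+\mm(w)/(4\pi s^2)$. Since $1\le\pi\ve^2t+\int w$, we have
\begin{equation}\label{zeta}
|\zeta|\ge\zeta\cdot\bo\ge t+\frac1{8\pi s^2}\int w\ge\max\{t,c\ve^{-2}\}.
\end{equation}
Let $\bc=\zeta/|\zeta|$ and $\mathcal V=\{\nu\in\Sp\mid\nu\cdot\bc\le-\delta\}$. For $\nu\in\mathcal V$, write $\mathsf S\bx=\bx-2(\bx\cdot\nu)\nu$ and $\Pi=\{\bx\in\Sp\mid\bx\cdot\nu<0\}$. Taking $\nu=(\bx-\by)/|\bx-\by|$, we see that \eqref{mono} amounts to
\begin{equation}\label{refl}
\psi(\mathsf S\bx)>\psi(\bx)\qquad\forall\,\bx\in O_r\setminus\overline\Pi,
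\end{equation}
for every $\nu\in\mathcal V$.

We have $|\mathsf S\bx-\bo|^2-|\bx-\bo|^2=4(\bx\cdot\nu)(\bo\cdot\nu)$. So there is $\gamma>0$ such that $\mathsf S(O_r\setminus\overline\Pi)\subset B_s(\bo)$ whenever $\nu\cdot\bo\le\gamma$. We first prove \eqref{refl} for such $\nu\in\mathcal V$.

Let $w_\pm=(\pm(w-w\circ\mathsf S))^+\chi_\Pi$. Then $w_+$ vanishes outside $O_r$, and $w_-$ vanishes outside $\mathsf S(O_r\setminus\overline\Pi)$. For $\bx\in O_r\setminus\overline\Pi$ and $\by=\mathsf S\bx$, set $G_\Pi(\by,\bz)=G(\by,\bz)-G(\bx,\bz)$ and
\[
\Theta(\by)=\psi_0(\by)-\psi_0(\bx)+\int_\Pi G_\Pi(\by,\cdot)w_+.
\]
Then
\begin{equation}\label{Theta}
\psi(\by)-\psi(\bx)=\Theta(\by)-\int_\Pi G_\Pi(\by,\cdot)w_-.
\end{equation}
For $\bz\in O_r\cap\Pi$, the inequality $\ln u\ge1-1/u$ gives
\[
G_\Pi(\by,\bz)=\frac1{4\pi}\ln\frac{|\bx-\bz|^2}{|\by-\bz|^2}\ge\frac{\bz\cdot(\by-\bx)}{8\pi s^2}.
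\]
The function $\bz\mapsto\bz\cdot(\by-\bx)$ is positive on $\Pi$ and odd under $\mathsf S$. Its integral against $w_+$ is therefore at least $\mm(w)\cdot(\by-\bx)$. Using \eqref{outer}, \eqref{zeta} and $\nu\in\mathcal V$, we find
\begin{equation}\label{Theta2}
2\Theta(\by)\ge\big(|\zeta|\delta-\vartheta ts-Cs\big)|\bx-\by|\ge(cC_1-C)s|\by-\mathsf S\by|.
\end{equation}

Let $\phi=w_--w_-\circ\mathsf S$. Then $w+\phi$ is the polarization of $w$ towards $\Pi$, hence a rearrangement of $w$. By Lemma \ref{lemS}(i), $f+\phi=\min\{f,t\}+(w+\phi)\in\oS$. We have $\frac12\langle\phi,\phi\rangle=\iint G_\Pi w_-w_-$, so \eqref{Theta} turns \eqref{EL} into
\[
\int\Theta w_-\le C\Big|\int(\by-\mathsf S\by)w_-\Big|^2\le Cs\int|\by-\mathsf S\by|w_-.
\]
If $C_1$ is large, \eqref{Theta2} forces $w_-=0$. Now \eqref{Theta} and \eqref{Theta2} give \eqref{refl}.

It remains to remove the restriction on $\nu$. If $\nu\in\mathcal V$ and $0<\nu\cdot\bo\le\gamma$, then \eqref{refl} with $\bx=\bo$ contradicts the maximality of $\psi(\bo)$. The set $\mathcal V$ is connected and contains $-\bc$, and $-\bc\cdot\bo<0$. Hence $\nu\cdot\bo\le0$ for all $\nu\in\mathcal V$.
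\end{proof}

\begin{lemma}\label{lemgeo}
Suppose that \eqref{mono} holds, that $0<r'\le r$, and that $\delta/r'$ is smaller than an absolute constant. Then $|\bc-\bo|\le2\delta$, and in a chart centered at $\bo$ the set $O_{r'}$ is $(1.01\,\delta/r'+C\ve^2)$-round, with center corresponding to $\bc$.
\end{lemma}

\begin{proof}
Note that $2\bc\cdot(\by-\bx)=|\bx-\bc|^2-|\by-\bc|^2$. By \eqref{mono} with $\bx=\bo$ and $\by=\bc$, we get $|\bc-\bo|\le2\delta$.

Work in a chart centered at $\bc$, and let $\delta'=(1+C\ve^2)\delta$. By \eqref{mono} and continuity,
\begin{equation}\label{geo}
|x|^2-|y|^2\le2\delta'|x-y|\qquad\forall\,x\in\overline{O_{r'}},\ y\notin O_{r'}.
\end{equation}
In particular $|x|-|y|\le2\delta'$. Since $|O_{r'}|=\pi r'^2$, the set lies between the circles of radii $r'\pm2\delta'$. If $x,y$ in \eqref{geo} are on the same ray and $|y|<|x|$, then $|x|+|y|\le2\delta'$, which is impossible. So $O_{r'}$ is star-shaped, and each ray meets its boundary at exactly one point $R(\theta)e_\theta$.

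Applying \eqref{geo} to two boundary points shows that $R$ is Lipschitz, with $R|\partial_\theta R|\le\delta'(R+|\partial_\theta R|)$. Thus $|\partial_\theta R|\le1.005\,\delta$. A change of chart completes the proof.
\end{proof}

\subsection{Induction on the scale}

\begin{proof}[Proof of Proposition \ref{propround}]
In this proof the constants $C$ do not depend on $C_*$; we take $\ve$ small after fixing $C_*$.

By Lemmas \ref{lemconc} and \ref{lemdiam}, the latter applied also to $g$, the function $\psi_{\rm ext}=-\cG g-\lambda\,\be\cdot\bx$ is bounded in $C^2$ on a cap of fixed size around $\bo$. Hence, for $s\le C\ve$,
\begin{equation}\label{ext}
\psi_{\rm ext}(\by)-\psi_{\rm ext}(\bx)=\nabla\psi_{\rm ext}(\bo)\cdot(\by-\bx)+O(s|\bx-\by|)\qquad\text{on }B_s(\bo).
\end{equation}
So Lemma \ref{lempol} applies with $r=\ve$, $t=\vartheta=0$ and $s=C\ve$, and gives $\delta\le C\ve^3$. By Lemma \ref{lemgeo}, the proposition holds for $r=\ve$ if $C_*$ is large.

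Suppose that it holds for all radii in $[r,\ve]$. We prove it for all $r'\in[0.99r,r]$, which will finish the proof. Let $s=(1+7\eta)r$, so that $\overline{O_r}\subset B_s(\bo)$. Choose $t\ge0$ such that $r(\tau)\ge r$ for $0<\tau<t$ and $r(\tau)<r$ for $\tau>t$. By \eqref{layers}, $(f-t)^+$ vanishes outside $O_r$, and
\[
\psi_0=\psi_{\rm ext}+\int_0^t\cG\chi_{O_{r(\tau)}}\,d\tau.
\]

Each set $A=O_{r(\tau)}$ in this integral contains $O_r$ and satisfies the hypotheses of Lemma \ref{lempot} with $z_0=0$. If $\bx$ has coordinate $z$, then $-\frac12|z|^2=\bo\cdot\bx-1$. The component of $\bx$ orthogonal to $\bo$ differs from $z$ by a function with Lipschitz constant $Cs^2$ on $D_s(0)$. So Lemma \ref{lempot} gives a vector $\xi_A\perp\bo$ such that
\[
2\big(\cG\chi_A(\by)-\cG\chi_A(\bx)\big)\ge(\bo+\xi_A)\cdot(\by-\bx)-(0.92\,\eta+C\ve^2)s|\bx-\by|
\]
for $\bx\in O_r$ and $\by\in B_s(\bo)$. Integrating in $\tau$ and adding \eqref{ext}, we obtain \eqref{outer} with $\vartheta=0.92\,\eta+C\ve^2$.

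Lemma \ref{lempol} now yields \eqref{mono} with $\delta=(0.92\,\eta+C\ve^2)(1+7\eta)r\le0.94\,\eta r$, provided $C_*$ is large. By Lemma \ref{lemgeo}, $O_{r'}$ is $(0.96\,\eta+C\ve^2)$-round, with $|a_{r'}|\le2\delta\le3\eta r'$. For large $C_*$ this closes the induction.
\end{proof}

\section{Uniqueness and limiting behavior}\label{sec5}

\subsection{Deformation of round sets}

Let $A(0),A(1)\subset D_{C\ve}(0)$ be $C\ve^2$-round sets of the same radius $r$, whose centers $b(0),b(1)$ are their barycenters. For $\tau\in[0,1]$, let $b(\tau)$ and $R(\tau,\theta)^2$ be the affine functions of $\tau$ with the given end values. Define
\[
A(\tau)=\{a+\rho e_\theta\mid0\le\rho<R\},\qquad a=b-\frac1{3\pi r^2}\int_0^{2\pi}R^3e_\theta\,d\theta.
\]
This set joins $A(0)$ to $A(1)$. It is $C\ve^2$-round with radius $r$, and its barycenter is $b(\tau)$.

A dot denotes $d/d\tau$, and $\|\cdot\|$ is the norm of $L^2(0,2\pi)$. The function $h=R\dot R/r$ does not depend on $\tau$, and $\int h\,d\theta=0$. At both ends $\int R^3e_\theta\,d\theta=0$, while $R(1,\cdot)^3-R(0,\cdot)^3=3r^2(1+O(\ve^2))h$. Therefore
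\begin{equation}\label{aest}
\Big|\int he_\theta\,d\theta\Big|+|\dot a-\dot b|\le C\ve^2\|h\|,\qquad|a-b|\le C\ve^2r,\qquad|\ddot a|\le\frac Cr\|h\|^2.
\end{equation}
Write $x(\theta)=a+Re_\theta$ and
\[
V=h+r^{-1}\dot a\cdot(Re_\theta-\partial_\theta R\,ie_\theta),\qquad\text{so that }\int V\,d\theta=0.
\]
For a fixed $C^1$ function $U$, polar coordinates and the divergence theorem give
\begin{align}
\frac d{d\tau}\int_AU&=\dot a\cdot\int_A\nabla U+r\int U(x)h\,d\theta=r\int U(x)V\,d\theta,\label{d1}\\
\frac{d^2}{d\tau^2}\int_AU&=\ddot a\cdot\int_A\nabla U+r\int\dot a\cdot\nabla U(x)\,(V+h)\,d\theta+r^2\int e_\theta\cdot\nabla U(x)\,\frac{h^2}R\,d\theta.\label{d2}
\end{align}
These two formulas hold for any smooth motion of the center $a$.

\subsection{Concavity of the energy}

\begin{lemma}\label{lempair}
Let $A_1(\tau),A_2(\tau)$ be two such deformations, with $r_1\le r_2$ and $|b_1-b_2|\le C\ve^2r_2$. Put
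\[
X^2=|\dot b_1-\dot b_2|^2+\|h_1\|^2+\|h_2\|^2.
\]
Then
\[
\frac{d^2}{d\tau^2}\int_{A_1}\int_{A_2}K\le-\frac18r_1^2X^2+Cr_1^2r_2^2|\dot b_2|^2.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: removing the common translation.} Let $\mathcal J(\tau,q)$ be the integral of $K$ over $(A_1-a_2+q)\times(A_2-a_2+q)$. We need the second derivative of $\mathcal J(\tau,a_2(\tau))$. The derivatives of $\mathcal J$ below exist and are continuous, as one sees by mollifying $K$. Indeed, the potentials of the two sets are $C^1$, and $K$ is uniformly integrable on the product of their boundaries (see Step 4).

Differentiation in $q$ replaces $K$ by $Tk$. By \eqref{kest} and \eqref{d1},
\[
|\partial_q\mathcal J|\le C\ve r_1^2r_2^2,\qquad|\partial_q^2\mathcal J|\le Cr_1^2r_2^2,\qquad|\partial_q\partial_\tau\mathcal J|\le C\ve r_1^2r_2X.
\]
For the last bound we used $\int V\,d\theta=0$ together with $|\nabla\int_{A_2}Tk|\le C\ve r_2$, and also $|\int_{A_1}Tk|\le C\ve r_1^2$. By \eqref{aest}, all terms involving $\partial_q$ contribute at most $C\ve^2r_1^2X^2+Cr_1^2r_2^2|\dot b_2|^2$.

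It remains to prove $\partial_\tau^2\mathcal J\le-\frac15r_1^2X^2$ at $q=a_2(\tau)$. In this derivative the center of $A_2$ is at rest, and that of $A_1$ moves like $d=a_1-a_2$. By \eqref{aest}, $|\ddot d|\le CX^2/r_1$. The function $V$ of the second set is $h_2$, and that of the first satisfies
\begin{equation}\label{V}
\|V-h_1-\dot d\cdot e_\theta\|\le C\ve^2X,\qquad\|V\|^2=\pi|\dot b_1-\dot b_2|^2+\|h_1\|^2+O(\ve^2X^2).
\end{equation}
We have $\partial_\tau^2\mathcal J=\mathcal J_1+\mathcal J_2+2\mathcal J_{12}$. Here $\mathcal J_1$ is \eqref{d2} for $A_1$ with $U=U_2:=\int_{A_2}K(\cdot,w)dw$, the term $\mathcal J_2$ is \eqref{d2} for $A_2$ with $U=U_1:=\int_{A_1}K(\cdot,w)dw$, and
\[
\mathcal J_{12}=r_1r_2\iint K(x(\theta),y(\theta'))V(\theta)h_2(\theta')\,d\theta\,d\theta',
\]
where $x$ and $y$ parametrize $\partial A_1$ and $\partial A_2$.

\emph{Step 2: the term $\mathcal J_1$.} Lemma \ref{lempot}(i), with $z_0=a_1$ and $\eta=C\ve^2$, gives
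\[
\nabla U_2(z)=\xi-\tfrac12(z-a_1)+O(\ve^2r_1)\quad\text{on }\overline{A_1},\qquad|\xi|\le C\ve^2r_2.
\]
The contribution of the constant vector $\xi$ to \eqref{d2} is $\pi r_1^2\xi$ times the acceleration of the barycenter of $A_1$. Since $b_1$ is affine, this acceleration is $-\ddot a_2=O(X^2/r_2)$. So $\xi$ contributes $O(\ve^2r_1^2X^2)$. Also $\int_{A_1}(\nabla U_2-\xi)=O(\ve^2r_1^3)$. By \eqref{d2} and \eqref{V},
\[
\mathcal J_1=-\frac{r_1^2}2\int\big[(V-h_1)(V+h_1)+h_1^2\big]d\theta+o(1)r_1^2X^2=-\frac{r_1^2}2\|V\|^2+o(1)r_1^2X^2.
\]

\emph{Step 3: the term $\mathcal J_2$.} On $\partial A_2$ we have
\[
\nabla U_1(y(\theta))=-\frac{r_1^2}{2r_2}\big(e_\theta+o(1)\big).
\]
Indeed, this holds for the logarithmic potential of the disk $D_{r_1}(a_1)$, and $k$ contributes $O(\ve^2r_1^2/r_2)$. The symmetric difference of this disk and $A_1$ has area $O(\ve^2r_1^2)$. It contributes $O(\ve^2r_1^2/r_2)$ if $r_1\le r_2/2$, and $O(\ve r_1)$ otherwise. Hence
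\[
\mathcal J_2=-\frac{r_1^2}2\|h_2\|^2+o(1)r_1^2X^2.
\]

\emph{Step 4: the term $\mathcal J_{12}$.} Let $\rho=r_1/r_2\le1$. Since $\int V\,d\theta=0$, we may subtract $K(a_1,y)$ from the kernel. We claim that
\begin{equation}\label{HS}
\frac{K(x(\theta),y(\theta'))-K(a_1,y(\theta'))}\rho=-\frac{\ln|1-\rho e^{i(\theta-\theta')}|}{2\pi\rho}+o(1)\quad\text{in }L^2(d\theta\,d\theta').
\end{equation}
By \eqref{kest}, $k$ contributes $O(\ve^2)$. The logarithmic part is $-\frac1{2\pi\rho}\ln|1-u|$, where
\[
u=\frac{x-a_1}{y-a_1}=\rho e^{i(\theta-\theta')}(1+O(\ve^2)).
\]
So the error in \eqref{HS} is uniformly small if $\rho\le1/2$. If $\rho>1/2$, it is uniformly small away from $\theta=\theta'$. It is also bounded in $L^4$, because $|1-u|\ge|\sin(\theta-\arg(y-a_1))|$. This proves \eqref{HS}.

The kernel on the right of \eqref{HS} multiplies the Fourier modes $\pm j$, $j\ge1$, by $\rho^{j-1}/(2j)$. By \eqref{aest}, the modes $\pm1$ of $h_2$ are $O(\ve^2X)$. Hence
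\[
|\mathcal J_{12}|\le\frac{r_1^2}4\|V\|\,\|h_2\|+o(1)r_1^2X^2.
\]
Adding the three terms and using \eqref{V}, we conclude that
\[
\partial_\tau^2\mathcal J\le-\frac{r_1^2}4\big(\|V\|^2+\|h_2\|^2\big)+o(1)r_1^2X^2\le-\frac15r_1^2X^2.\qedhere
\]
\end{proof}

We now sum over the layers. Let $d\mu=\pi r(t)^2dt$, which is a probability measure, and let $\bar r^2=\int r(t)^2d\mu\le\ve^2$. Consider two functions $u(0),u(1)$ of the form $\int_0^\infty\chi_{A_t}dt$. We assume that each $A_t$ is $C\ve^2$-round with radius $r(t)$ about its barycenter $b_t$, and that
\begin{equation}\label{bary}
|b_t-b_{t'}|\le C\ve^2\max\{r(t),r(t')\},\qquad\int b_t\,d\mu=0.
\end{equation}
Deforming each layer as above defines $u(\tau)=\int_0^\infty\chi_{A_t(\tau)}dt$, and \eqref{bary} persists. In particular $|b_t|\le C\ve^2(r(t)+\bar r)$. Put
\[
Y_u^2=\int\big(|\dot b_t|^2+\|h_t\|^2\big)d\mu.
\]
This vanishes only if $u(0)=u(1)$.

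\begin{lemma}\label{lemsum}
In the sense of distributions in $\tau$,
\begin{equation}\label{self}
\frac{d^2}{d\tau^2}\iint K(z,w)u(z)u(w)\le-c\,\ve^{-2}Y_u^2.
\end{equation}
If $\|U\|_{C^3}\le1$, then
\begin{gather}
\Big|\frac d{d\tau}\int Uu\Big|\le C\bar rY_u,\qquad\Big|\frac{d^2}{d\tau^2}\int Uu\Big|\le CY_u^2,\label{smooth}\\
\int Uu=U(0)+\frac{\bar r^2}8\Delta U(0)+O(\ve\bar r^2).\label{taylor}
\end{gather}
\end{lemma}

\begin{proof}
Since $r_2\le\ve$, the bound in Lemma \ref{lempair} is at most
\[
r_1^2r_2^2\Big(-\frac{X^2}{8\ve^2}+C|\dot b_1|^2+C|\dot b_2|^2\Big).
\]
Integrate over all pairs of layers. Because $\int\dot b_t\,d\mu=0$, we have $\iint X^2d\mu\,d\mu=2Y_u^2$, and \eqref{self} follows.

The mass and the barycenter of $u$ are constant, so for the first bound in \eqref{smooth} we may assume $\nabla U(0)=0$. By \eqref{d1}, the layer $A_t$ then contributes at most $Cr(t)^2(r(t)+\bar r)(|\dot b_t|+\|h_t\|)$, and we apply the Cauchy--Schwarz inequality. For the second bound, note that affine functions have zero second derivative on each layer. So we may subtract from $U$ its tangent plane at the current center of that layer, and apply \eqref{d2}.

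Finally, \eqref{taylor} is Taylor's formula. Indeed, $\int zu=0$, the second moments of $u$ are $\frac14\bar r^2\,\mathrm{Id}+O(\ve^2\bar r^2)$, and $\int|z|^3u\le C\ve\bar r^2$.
\end{proof}

\subsection{Uniqueness on the whole sphere}

Let $(f,g)\in\mathcal N$. We call $\bp$ a \emph{center} of $f$ if, in a chart centered at $\bp$, the function $f$ is supported in $D_{4\ve}(0)$ and has barycenter $0$.

A center exists. Indeed, $f$ is supported in $B_{1.1\ve}(\bo)$ by Proposition \ref{propround}. Let $\bp$ maximize $\int|\bx+\bp|f$. Since $|\bx+\bp|^2=4-|\bx-\bp|^2$, we have $|\bp-\bo|\le2.2\ve$. The tangential gradient of $|\bx+\bp|$ in $\bp$ is half the coordinate of $\bx$ in the chart centered at $\bp$, so the barycenter vanishes. By Proposition \ref{propround} and a change of chart, the layers of $f$ in this chart are $C\ve^2$-round about their barycenters and satisfy \eqref{bary}.

Let $\Lambda_\beta$ be $\Lambda$ followed by the rotation about the $x_2$-axis that takes $\be_3$ to $\bp_\beta=(\sin\beta,0,\cos\beta)$. Define $\beta_*\in[0,\pi/2)$ by $2\cos\beta_*=d_*$, and fix a small $\gamma>0$ depending only on $\lambda$. We call $(f,g)\in\mathcal N$ \emph{normalized}, with angle $\beta$, if $|\beta-\beta_*|\le\gamma$ and $\bp_\beta$ is a center of both $f$ and $\check g$. By \eqref{conc}, every element of $\mathcal N$ can be normalized by a rotation.

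\begin{proposition}\label{propuniq}
There is only one normalized maximizer, and it has only one angle.
\end{proposition}

\begin{proof}
Describe a normalized maximizer by $(\beta,u,w)$, where $u=f\circ\Lambda_\beta$ and $w=\check g\circ\Lambda_\beta$. Then
\[
\cF(f,g)=\frac12\iint Kuu+\frac12\iint Kww+\Phi(\beta,u,w),
\]
where
\[
\Phi=\frac1{2\pi}\iint\ln|\Lambda_\beta z-(\Lambda_\beta\zeta)'|\,u(z)w(\zeta)-\lambda\Big|\int(\Lambda_\beta z)u(z)-\int(\Lambda_\beta\zeta)'w(\zeta)\Big|.
\]
The integrands in $\Phi$ are smooth, and the vector in the last term stays away from $0$.

Given two such triples, interpolate $\beta$ affinely and deform $u$ and $w$ as above. By Lemma \ref{lemS}(i), this is a path in $\oS\times\oS$. Let $F(\tau)$ be the value of $\cF$ along it, and let $Y^2=Y_u^2+Y_w^2$. Apply \eqref{self}, and apply \eqref{smooth} in each variable. This gives
\begin{equation}\label{Fpp}
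\ddot F\le-c\,\ve^{-2}Y^2+CY^2+C\bar rY|\dot\beta|+\partial_\beta^2\Phi\,\dot\beta^2.
\end{equation}

At the center of a chart, the Euclidean Laplacian agrees with that of $\Sp$. On the sphere, $\Delta\bx=-2\bx$, and $\Delta\ln|\bx-\by|=-\frac12$ for $\bx\ne\by$. So \eqref{taylor} gives
\begin{equation}\label{Phi}
\Phi=\frac1{2\pi}\Big(\ln(2\cos\beta)-\frac{\bar r^2}8\Big)-2\lambda\Big(1-\frac{\bar r^2}4\Big)\cos\beta+O(\ve\bar r^2).
\end{equation}
The error estimate also holds after one or two differentiations in $\beta$, since \eqref{taylor} applies to the differentiated integrands. Thus
\[
\partial_\beta^2\Phi=\Big(2\lambda\cos\beta-\frac1{2\pi\cos^2\beta}\Big)-\frac\lambda2\bar r^2\cos\beta+O(\ve\bar r^2).
\]
If $4\pi\lambda\le1$, the bracket is nonpositive for all $\beta$. If $4\pi\lambda>1$, it equals $-\frac1{2\pi}\tan^2\beta_*<0$ at $\beta_*$, so it is negative for $|\beta-\beta_*|\le\gamma$ when $\gamma$ is small. In both cases $\partial_\beta^2\Phi\le-c\bar r^2$.

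For small $\ve$, \eqref{Fpp} therefore yields
\[
\ddot F\le-c\big(\ve^{-2}Y^2+\bar r^2\dot\beta^2\big).
\]
But $F$ is continuous and attains its maximum at both endpoints. Hence $Y=0$ and $\dot\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmu}]
Let $(f,g)$ be the normalized maximizer, with angle $\beta$. Then $(\check g,\check f)$ is also a normalized maximizer, so $g=\check f$. The function $v:=f$ is supported in $B_{4\ve}(\bp_\beta)\subset\Sp_+$, so $v\in\mathcal R$. We have shown that
\begin{equation}\label{N}
\mathcal N=\{(v\circ Q,\check v\circ Q)\mid Q\in\mathbf{SO}(3)\}.
\end{equation}
By \eqref{FE}, $v\in\mathcal M$, and $(v_1,\check v_1)\in\mathcal N$ for every $v_1\in\mathcal M$. Thus $\bar v_1=\bar v\circ Q$ for some rotation $Q$. Both $\mm(\bar v_1)$ and $\mm(\bar v)$ are positive multiples of $\be_3$, so $Q\be_3=\be_3$. Hence $v_1=v\circ\mathsf R_\alpha$ for some $\alpha$. Conversely, $\mathcal M$ is invariant under all $\mathsf R_\alpha$.

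If $4\pi\lambda>1$, then $\beta_*>0$. The support of $v$ lies in a small cap away from the pole, so $v$ is not zonal.

If $4\pi\lambda\le1$, then $\beta_*=0$. Rotating by $\mathsf R_\pi$ gives a normalized maximizer with angle $-\beta$, so $\beta=0$. Then every $\mathsf R_\alpha$ preserves the normalization, and $v$ is zonal. Its superlevel sets are zonal and round, hence caps centered at $\be_3$. So $v=\varrho^*_{\be_3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thml}]
Part (i) follows from \eqref{N}, \eqref{layers} and Proposition \ref{propround}.

For (ii), use $|x-y|^q\le|x^q-y^q|$ for $x,y\ge0$. By (i),
\[
\int|v-\varrho^*_{\bo}|^q\le\int_0^\infty qt^{q-1}\big|O_{r(t)}\triangle B_{r(t)}(\bo)\big|\,dt\le C\ve^2\int\varrho^q.
\]

For (iii), we may take $(v,\check v)$ normalized. In the chart $\Lambda_\beta$, each $b_t$ is within $C\ve^3$ of the coordinate of $\bo$. So $|\bo-\bp_\beta|\le C\ve^3$ by \eqref{bary}. If $4\pi\lambda\le1$, then $\beta=0$ and we are done. Otherwise, $\partial_\beta\Phi=0$ by maximality, and \eqref{Phi} gives $4\pi\lambda\sin\beta-\tan\beta=O(\ve^2)$. As $\beta$ stays away from $0$ and $\pi/2$, we get $\cos\beta=1/(4\pi\lambda)+O(\ve^2)$.
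\end{proof}

\section{Stability}\label{sec6}

\begin{proposition}[Compactness]\label{propcomp}
Let $\xi_n$ be rearrangements of $\bar v$ on $\Sp$ such that $\langle\xi_n,\xi_n\rangle\to\langle\bar v,\bar v\rangle$ and $\mm(\xi_n)\to\mm(\bar v)$. Then a subsequence converges in $L^p$ to $\bar v\circ\mathsf R_\alpha$ for some $\alpha$.
\end{proposition}

\begin{proof}
The positive and negative parts $f_n,g_n$ of $\xi_n$ belong to $\cS$, and $\cF(f_n,g_n)\to\cF(v,\check v)=\max\cF$. Along a subsequence, $(f_n,g_n)$ converges weakly to some $(f,g)\in\mathcal N$. By \eqref{N}, $f,g\in\cS$. So the $L^p$ norms converge, and the convergence is strong by uniform convexity.

By \eqref{N} again, $f-g=\bar v\circ Q$ for a rotation $Q$. Since $\mm(f-g)=\mm(\bar v)$ is a nonzero multiple of $\be_3$, the rotation $Q$ fixes $\be_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thms}]
Suppose the theorem is false. Then there are $\epsilon>0$, solutions $\omega_n$ and times $t_n$ such that $\omega_n(0)\to\bar v$ in $L^p$, while $\|\omega_n(t_n)-\bar v\circ\mathsf R_\alpha\|_{L^p}\ge\epsilon$ for all $\alpha$.

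Since $\omega_n(t_n)$ is a rearrangement of $\omega_n(0)$, Lemma \ref{lemB} provides rearrangements $\xi_n$ of $\bar v$ with
\[
\|\xi_n-\omega_n(t_n)\|_{L^p}\le\|\bar v-\omega_n(0)\|_{L^p}\to0.
\]
The energy and $\mm$ are conserved, and they are uniformly continuous on bounded subsets of $L^p$. So $\xi_n$ satisfies the hypotheses of Proposition \ref{propcomp}. Hence a subsequence of $\omega_n(t_n)$ converges to some $\bar v\circ\mathsf R_\alpha$, a contradiction.
\end{proof}

\section{Non-uniqueness}\label{sec7}

In this section the constants are absolute, and $\mathcal R$ is the class of patches of height $1/(\pi\ve^2)$ and mass $1$. Write $\lambda=\tau/\ve$ and $\iota(v)=I(v)/\ve$, so that $\mathcal E=E-\tau\iota$.

\begin{lemma}\label{lemEI}
For every $v\in\mathcal R$, we have $E(v)\le\iota/\pi$ and $E(v)\le C\iota^{6/5}$, where $\iota=\iota(v)$.
\end{lemma}

\begin{proof}
Since $|\bx'-\by|\le|\bx-\by|+2x_3$,
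\[
E(v)\le\frac{\ve\iota}{2\pi}\sup_{\bx}\int\frac{v(\by)}{|\bx-\by|}.
\]
By comparison with a cap centered at $\bx$, a part of $v$ of mass $m$ contributes at most $2\sqrt m/\ve$ to the integral. Taking $m=1$ gives the first bound.

For the second, split the integral into three parts. The region $|\bx-\by|>\iota^{-1/5}\ve$ contributes at most $\iota^{1/5}/\ve$. The region $y_3>\iota^{3/5}\ve$ carries mass at most $\iota^{2/5}$. The rest of $\Sp_+$ has area at most $C\iota^{2/5}\ve^2$, so it carries mass at most $C\iota^{2/5}$. The integral is therefore at most $C\iota^{1/5}/\ve$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmn}]
The patch on the band $\{0<x_3<\ve^2/2\}$ has $\iota=\ve/4$ and $E\ge0$. So every maximizer satisfies
\begin{equation}\label{band}
\tau(\iota-\ve/4)\le E.
\end{equation}
For $\tau=1$, this and Lemma \ref{lemEI} give $\iota\le\ve/2$.

Next consider the patch on a cap of radius $\ve$ centered at height $2\ve$. It has $\iota\le3$. It also has $E\ge\frac{\ln2}{8\pi}$, because $|\bx'-\by|^2=|\bx-\by|^2+4x_3y_3\ge2|\bx-\by|^2$ on this cap. So for $\tau=1/200$, every maximizer has
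\[
\iota\ge\pi E\ge\pi\Big(\frac{\ln2}{8\pi}-\frac3{200}\Big)>\frac1{30}.
\]

Fix $\iota_0\in(0,1/30)$ with $C\iota_0^{1/5}<1/400$, where $C$ is the constant in Lemma \ref{lemEI}, and let $\ve\le\iota_0$. By \eqref{band} and Lemma \ref{lemEI}, no maximizer with $\tau\ge1/200$ has $\iota=\iota_0$.

Let $T_+$ be the set of $\tau\in[1/200,1]$ that admit a maximizer with $\iota\ge\iota_0$, and let $T_-$ be the set of those that admit one with $\iota\le\iota_0$. Both are nonempty, and together they cover the interval. They are also closed. Indeed, if $\tau_n\to\tau$, maximizers for $\tau_n$ form a maximizing sequence for $\tau$, and every maximizing sequence of $(V)$ has a subsequence converging in $L^p$ to a maximizer \cite[Proposition 4.1]{CLW}. By connectedness there is $\tau\in T_+\cap T_-$. For this $\tau$, one maximizer has $\iota>\iota_0$ and another has $\iota<\iota_0$.
\end{proof}

\section{Rotating sphere}\label{sec8}

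On a sphere rotating around the polar axis with angular speed $\Omega$, the absolute vorticity $\zeta$ satisfies
\[
\partial_t\zeta+J\nabla(\cG\zeta-\Omega x_3)\cdot\nabla\zeta=0.\tag{$E_\Omega$}
\]
A function $\omega$ solves \eqref{euler} if and only if $\omega(t,\mathsf R_{\Omega t}\bx)$ solves $(E_\Omega)$; see \cite[Section 6]{CLW}. The orbit of $\bar v$ and the $L^p$ norm are invariant under $\mathsf R_{\Omega t}$. So Theorem \ref{thms} gives the following.

\begin{theorem}
In the setting of Theorem \ref{thmu}, let $v\in\mathcal M$ and $\Omega\in\mathbb R$. For any $\epsilon>0$ there exists $\delta>0$, independent of $\Omega$, such that every sufficiently smooth solution $\zeta$ of $(E_\Omega)$ on $\Sp$ satisfies
\[
\|\zeta(0)-\bar v\|_{L^p(\Sp)}<\delta\quad\Longrightarrow\quad\min_{\alpha\in\mathbb R}\|\zeta(t)-\bar v\circ\mathsf R_\alpha\|_{L^p(\Sp)}<\epsilon\quad\forall\,t\in\mathbb R.
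\]
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AJQZ} K. Abe, I.-J. Jeong, G. Qin and W. Zhan, A variational family of traveling vortex dipoles: transition, uniqueness, and stability, arXiv:2609.17962.

\bibitem{BT} A. Baernstein II and B. A. Taylor, Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space, \emph{Duke Math. J.} 43 (1976), 245--268.

\bibitem{Bo77} V. A. Bogomolov, Dynamics of vorticity at a sphere, \emph{Fluid Dyn.} 12 (1977), 863--870.

\bibitem{BS} F. Brock and A. Yu. Solynin, An approach to symmetrization via polarization, \emph{Trans. Amer. Math. Soc.} 352 (2000), 1759--1796.

\bibitem{BMA} G. R. Burton, Rearrangements of functions, maximization of convex functionals, and vortex rings, \emph{Math. Ann.} 276 (1987), 225--253.

\bibitem{BACT} G. R. Burton, Rearrangements of functions, saddle points and uncountable families of steady configurations for a vortex, \emph{Acta Math.} 163 (1989), 291--309.

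\bibitem{BAR} G. R. Burton, Global nonlinear stability for steady ideal fluid flow in bounded planar domains, \emph{Arch. Ration. Mech. Anal.} 176 (2005), 149--163.

\bibitem{BJD} G. R. Burton, Compactness and stability for planar vortex-pairs with prescribed impulse, \emph{J. Differential Equations} 270 (2021), 547--572.

\bibitem{BNL} G. R. Burton, H. J. Nussenzveig Lopes and M. C. Lopes Filho, Nonlinear stability for steady vortex pairs, \emph{Comm. Math. Phys.} 324 (2013), 445--463.

\bibitem{CLW} D. Cao, S. Li and G. Wang, Desingularization of vortices for the incompressible Euler equation on a sphere, arXiv:2411.07645.

\bibitem{CQZZ} D. Cao, G. Qin, W. Zhan and C. Zou, Uniqueness and stability of traveling vortex pairs for the incompressible Euler equation, \emph{Ann. PDE} 11 (2025).

\bibitem{CW} D. Cao and G. Wang, Global persistence of nearly radial concentrated vortices in a bounded domain, arXiv:2609.00645.

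\bibitem{CJY} K. Choi, I.-J. Jeong and Y. Yao, Stability of vortex quadrupoles with odd-odd symmetry, arXiv:2409.19822.

\bibitem{CG} A. Constantin and P. Germain, Stratospheric planetary flows from the perspective of the Euler equation on a rotating sphere, \emph{Arch. Ration. Mech. Anal.} 245 (2022), 587--644.

\bibitem{DYY} M. G. Delgadino, X. Yan and Y. Yao, Uniqueness and nonuniqueness of steady states of aggregation-diffusion equations, \emph{Comm. Pure Appl. Math.} 75 (2022), 3--59.

\bibitem{Ryff} J. V. Ryff, Orbits of $L^1$-functions under doubly stochastic transformations, \emph{Trans. Amer. Math. Soc.} 117 (1965), 92--100.

\bibitem{SZ1} T. Sakajo and C. Zou, Regularization for point vortices on $\mathbb S^2$, arXiv:2411.11388.

\bibitem{SZ2} T. Sakajo and C. Zou, $C^1$ type regularization for point vortices on $\mathbb S^2$, arXiv:2411.15176.

\bibitem{T83} B. Turkington, On steady vortex flow in two dimensions, I, II, \emph{Comm. Partial Differential Equations} 8 (1983), 999--1030, 1031--1071.

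\bibitem{WP} Y.-H. Wan and M. Pulvirenti, Nonlinear stability of circular vortex patches, \emph{Comm. Math. Phys.} 99 (1985), 435--450.

\bibitem{W1} G. Wang, Asymptotic estimates for concentrated vortex pairs, arXiv:2203.11800.

\bibitem{W2} G. Wang, On concentrated traveling vortex pairs with prescribed impulse, arXiv:2205.13706.

\end{thebibliography}

\end{document}
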